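# Sharp noise limits for time-reversed Granger causality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Time-reversed Granger causality (TRGC) is used to infer the direction of an interaction from noisy recordings. Winkler et al. (2016) proved its validity for noise-free, bivariate, finite-order autoregressive processes with unidirectional flow, and left the noisy case open. We determine the exact worst case of the TRGC score as a function of the noise-free score and the noise level. The result holds for groups of variables of any size, for dynamics of infinite order, and for noise of any color and mixing. For two channels, a noise-to-signal ratio of at most $\nu$ cannot reverse the inferred direction if the noise-free score exceeds $2\log(1+\nu^2/(1+\nu))$. This threshold is optimal for every $\nu$, even for white noise on the driver alone. We also characterize the bivariate processes whose direction cannot be reversed by independent channel noise of any strength. The criterion involves only the phase of the cross-spectrum. It holds for all unidirectional autoregressive processes of order one and fails for some of order two.

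**Index Terms:** Granger causality, time reversal, measurement noise, TRGC, all-pass filters

## I. Introduction

Granger causality [1], [2] infers directed interaction by asking whether the past of one signal improves the prediction of another. Measurement noise can produce such an improvement where no influence exists [3]. Anderson, Deistler and Dufour [4] gave conditions under which this happens, and showed that small noise causes only small distortions.

Haufe et al. [5] proposed to compare causality scores with those of the time-reversed data. The difference vanishes for mixtures of independent sources. Vinck et al. [6] confirmed the robustness of time reversal in simulations and analyzed special cases, such as very small covariances. They also observed failures under bidirectional coupling.

The closest work to ours is that of Winkler, Panknin, Bartz, Müller and Haufe [7]. They proved that the difference score has the correct sign for bivariate vector autoregressive (VAR) processes with triangular coefficients and uncorrelated residuals, observed without noise. They named noisy, multivariate and bidirectional signals as open cases. Later work has examined the causal structure of reversed autoregressive processes [8], [9] and other measures of irreversibility [10]. We know of no broader validity theorem for TRGC, and a recent study still treats it as a heuristic outside the setting of [7] (see [11, Sec. S6.2]).

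This paper answers two questions. The first is how much noise TRGC tolerates. Theorem 1 bounds the noisy score from below, and Theorem 2 shows that this bound is the exact worst case for every noise level, every positive noise-free score and every dimension (Section II-E). The second is which processes tolerate independent channel noise of unlimited strength. Theorem 3 gives a necessary and sufficient condition, without assuming unidirectional flow or uncorrelated residuals (Section II-F). Section III works out examples, and Section IV discusses implications and limits. All results concern population scores.

## II. Theory

Processes are real and weakly stationary with mean zero, and $\langle\cdot\rangle$ denotes expectation. Functions on the unit circle are written in the lag variable $\lambda=e^{-i\omega}$. They have real Fourier coefficients $[w]_k$, so that $\bar w(\lambda)=w(1/\lambda)$. The symbol $\int$ denotes the mean over the circle.

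A *filter* is a bounded function $K$, acting by $(Kz)_t=\sum_k[K]_kz_{t-k}$. It is *causal* if $[K]_k=0$ for $k<0$, and *strictly causal* if also $[K]_0=0$. A polynomial is *stable* if it has no zero in $|\lambda|\le1$. Matrix inequalities refer to the positive semidefinite order and hold almost everywhere (a.e.).

### A. Granger causality for stationary processes

Let $z_t=(x_t,y_t)$ with $x_t\in\mathbb R^{d_x}$ and $y_t\in\mathbb R^{d_y}$, and put $d=\min(d_x,d_y)$. We assume throughout that the spectral density $S=\sum_k\langle z_tz_{t-k}^\top\rangle\lambda^k$ is *regular*, meaning that $S$ and $S^{-1}$ are bounded. This covers every stable VAR process with nonsingular residual covariance.

Let $\Sigma$ be the error covariance of the best linear prediction of $z_0$ from its past. We use the following classical facts [12]:

$$S=\Phi\Sigma\Phi^*,\qquad \log\det\Sigma=\int\log\det S. \tag{1}$$

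Here $\Phi$ and $\Phi^{-1}$ are causal filters with $\Phi(0)=I$, and a factorization of this form is unique. Let $\Phi_x,\Sigma_x$ and $\Phi_y,\Sigma_y$ be the corresponding objects for $x$ and $y$ alone. Geweke's scores [2] are

$$F_{y\to x}=\log\frac{\det\Sigma_x}{\det\Sigma_{xx}},\qquad F_{x\to y}=\log\frac{\det\Sigma_y}{\det\Sigma_{yy}}. \tag{2}$$

Unambiguous unidirectional flow from $x$ to $y$ is the condition

**(U)** $F_{y\to x}=0$ and $\Sigma_{xy}=0$.

Equivalently, the innovation $(\Phi_x^{-1}x)_0$ is uncorrelated with $y_t$ for all $t\le0$. The cross-spectrum of $y$ and this innovation is $H\Phi_x\Sigma_x$, where $H=S_{yx}S_{xx}^{-1}$. Hence (U) holds if and only if $H$ is strictly causal, which is a form of Sims' criterion [13]. The VAR processes of [7] satisfy (U).

### B. Time-reversed Granger causality and noise

The reversed process $\tilde z_t=z_{-t}$ has density $\tilde S=S^\top=\bar S$. Its quantities carry a tilde. The difference scores are

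$$D_{x\to y}=F_{x\to y}-\tilde F_{x\to y},\qquad D_{y\to x}=F_{y\to x}-\tilde F_{y\to x},\qquad D=D_{x\to y}-D_{y\to x}. \tag{3}$$

Difference-based TRGC (Diff-TRGC) reports $x\to y$ if $D>0$ and $y\to x$ if $D<0$.

We observe $z'_t=z_t+\eta_t$, where the noise $\eta$ is uncorrelated with $z$ and has a bounded density $N$. The observed density is $S'=S+N$. The noise has *level at most $\nu$* if $N\le\nu S$. This means that no filtered combination of the channels has a noise-to-signal power ratio above $\nu$. The noise is *unmixed* if $N$ is diagonal.

### C. Analytic description of Diff-TRGC

Let $V_j(S)$ be the error covariance of predicting $x_0$ from $\{x_t:t\le-1\}$ and $\{y_t:t\le-j\}$. Thus

$$V_1=\Sigma_{xx},\qquad V_0=\Sigma_{xx}-\Sigma_{xy}\Sigma_{yy}^{-1}\Sigma_{yx}. \tag{4}$$

By (1), time reversal preserves $\det\Sigma$, $\det\Sigma_x$ and $\det\Sigma_y$. For VAR processes, the invariance of $\det\Sigma$ is the key step of [7]. Since $\det\Sigma=\det\Sigma_{yy}\det V_0$, we obtain $D_{x\to y}=D_0$ and $D_{y\to x}=-D_1$, where

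$$D_j(S):=\log\frac{\det V_j(S)}{\det V_j(\tilde S)},\qquad D=D_0+D_1. \tag{5}$$

For $j\in\{0,1\}$ we use two elementary properties.

**(P1)** If $S\le S'$, then $V_j(S)\le V_j(S')$. Also $V_j(tS)=tV_j(S)$ for $t>0$.

**(P2)** Let $x$ and $y$ be scalar. Let $\alpha,\beta$ be causal filters with causal inverses, and let $K$ be strictly causal. Replacing $(x,y)$ by $(\beta x,\alpha y+Kx)$ preserves the closed span of the predictors, and so multiplies $V_j$ by $\beta(0)^2$.

### D. A minimal example

Let $y=Gx+v$, where $x$ and $v$ are uncorrelated scalar processes with spectra $f$ and $g$. The joint density is

$$T[f,G,g]=\begin{bmatrix}f&f\bar G\\ fG&f|G|^2+g\end{bmatrix}. \tag{6}$$

Suppose that $f$ and $g$ are constant and that $G-\sigma\lambda^{-1}$ is strictly causal for some $\sigma\in\mathbb R$. By (P2) we may take $y_t=\sigma x_{t+1}+v_t$. Then only $y_{-1}$ helps to predict $x_0$, and

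$$V_0=V_1=(1/f+\sigma^2/g)^{-1}. \tag{7}$$

In particular, consider $y_t=sx_{t-1}+v_t$ with $f=g=1$. We have $\sigma=0$ forward in time and $\sigma=s$ backward, so $D_0=D_1=\log(1+s^2)$. Below, a score $\Delta$ is expressed through this equivalent coupling strength $s$.

### E. Validity of TRGC under noise of bounded level

For $\nu,\Delta\ge0$ put

$$\kappa=1+\nu,\qquad \rho=\frac{\nu^2}{4(1+\nu)},\qquad s=\sqrt{e^\Delta-1},$$

and define

$$\Psi_\nu(\Delta)=\begin{cases}2\log\left(\sqrt{1+(1+\rho)s^2}-s\sqrt\rho\right)&\text{if } s^2\ge\rho/(1+\rho),\\[2pt] -\log(1+\rho)&\text{otherwise.}\end{cases} \tag{8}$$

**Theorem 1.** *Let $S$ be regular and satisfy (U).*

*(a) We have $D_0(S)\ge D_1(S)\ge0$, and $D(S)>0$ unless $S_{yx}=0$.*

*(b) For every spectral density $S'$ with $S\le S'\le(1+\nu)S$, and for $j=0,1$,*

$$D_j(S')\ge d\,\Psi_\nu\!\left(\frac{D_j(S)}{d}\right),\qquad D(S')\ge 2d\,\Psi_\nu\!\left(\frac{D(S)}{2d}\right). \tag{9}$$

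For bivariate VAR processes, part (a) gives Theorems 1 and 2 of [7]. Its general form follows quickly from the classical facts above, and the substance of the theorem lies in part (b).

From (8) we see that $\Psi_\nu(\Delta)>0$ exactly when $s^2>4\rho$. Also $\Psi_\nu\ge-\log(1+\rho)$, by letting $\theta\to0$ in (12) below. This yields the following guarantees.

**Corollary 1.** *Assume (U), and let the noise have level at most $\nu$. Diff-TRGC reports the correct direction if*

$$D(S)>2d\log\left(1+\frac{\nu^2}{1+\nu}\right). \tag{10}$$

*Whatever the strength of the interaction,*

$$D(S')\ge-2d\log\left(1+\frac{\nu^2}{4(1+\nu)}\right). \tag{11}$$

For comparison, a continuity argument based on (P1) requires $D(S)>2d_x\log(1+\nu)$. That threshold is of first order in $\nu$, whereas (10) is of second order. For two channels and $\nu=0.1$, the two thresholds are $0.191$ and $0.018$.

*Sketch of the proof.* The innovation of the driver picks up the same amount of noise in both directions of time. We bound the forward prediction error from below and the backward error from above in terms of this one number, which then drops out of their ratio. A duality exchanging $x$ and $y$ replaces $d_x$ by $d$.

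The backward bound has a free parameter $\theta\in(0,1)$. For $\nu>0$ set

$$\gamma=\frac{1-\theta}{1-\theta+\rho},\qquad \ell(\Delta)=\log(1-\theta+\theta e^\Delta),\qquad R(a)=a+\theta(1-\gamma)(\kappa+1-a).$$

The function $\ell$ is convex and $R$ is affine. The following facts are proved in Appendix A.

**Lemma 1.** *We have*

$$\Psi_\nu(\Delta)=\sup_{0<\theta<1}\,[\log\gamma+\ell(\Delta)]. \tag{12}$$

*If the real matrix $\begin{bmatrix}a&m\\m&c\end{bmatrix}$ has eigenvalues in $[1,\kappa]$, then for all real $s$*

$$(\kappa+1-a)R(a)\le\kappa/\gamma,\qquad a+2\theta sm+\theta^2s^2c\le(1+\theta s^2)R(a). \tag{13}$$

*Proof of Theorem 1 (Part 1: the noise-free case).* By (U), $V_0(S)=V_1(S)=\Sigma_x$. Adding predictors cannot increase the error, so

$$V_0(\tilde S)\le V_1(\tilde S)\le\tilde\Sigma_x.$$

As $\det\tilde\Sigma_x=\det\Sigma_x$, this gives $D_0\ge D_1\ge0$. If $D=0$, then $V_0(\tilde S)=\tilde\Sigma_x$, so $\tilde S$ also satisfies (U). Both $H(\lambda)$ and $H(1/\lambda)$ are then strictly causal, and hence $H=0$.

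This proves (a). Since $\Psi_0(\Delta)=\Delta$, we may assume $\nu>0$ in (b).

*(Part 2: the forward error).* On the real Hilbert space of square-integrable row functions $p=[p_x,p_y]$, put $(p,q)_S=\int pSq^*$. This is the covariance of $(pz)_0$ and $(qz)_0$. Let $\mathcal P_j$ be the closed subspace in which $p_x$ has only lags $\ge1$ and $p_y$ has only lags $\ge j$. There is a self-adjoint operator $M$ with

$$(p,q)_{S'}=(Mp,q)_S,\qquad 1\le M\le\kappa.$$

Let $e_1,\dots,e_{d_x}$ be the rows of $[\Sigma_x^{-1/2}\Phi_x^{-1},0]$. They are $S$-orthonormal, and by (U) they are $S$-orthogonal to $\mathcal P_j$. Define

$$a=\frac1{d_x}\sum_i(e_i,e_i)_{S'}=\frac1{d_x}\int\operatorname{tr}(S_{xx}^{-1}S'_{xx})\in[1,\kappa].$$

Let $p_i$ be the residual of $e_i$ after $S'$-orthogonal projection onto $\mathcal P_j$. Modulo $\mathcal P_j$, the $e_i$ are the rows of $[\Sigma_x^{-1/2},0]$. The $S'$-Gram matrix of the $p_i$ is therefore

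$$W=\Sigma_x^{-1/2}V_j(S')\Sigma_x^{-1/2}.$$

Moreover $(p_i,e_k)_S=\delta_{ik}$. The $S$-Gram matrix of the vectors $M^{1/2}p_i$ and $M^{-1/2}e_k$ is thus

$$\begin{bmatrix}W&I\\I&E\end{bmatrix}\ge0,\qquad E_{ik}=(M^{-1}e_i,e_k)_S,$$

and so $W\ge E^{-1}$. As in the usual proof of Kantorovich's inequality, $\kappa M^{-1}\le\kappa+1-M$. Hence

$$(\det E)^{1/d_x}\le\frac{\operatorname{tr}E}{d_x}\le\frac{\kappa+1-a}{\kappa}.$$

We conclude that

$$\frac1{d_x}\log\frac{\det V_j(S')}{\det\Sigma_x}\ge\log\frac{\kappa}{\kappa+1-a}. \tag{14}$$

*(Part 3: the backward error).* Transposition gives $\tilde S\le\tilde S'\le\kappa\tilde S$. Define $\tilde e_i$ from $\tilde S$ as in Part 2. Let $r_i$ be the residual of $\tilde e_i$ after $\tilde S$-orthogonal projection onto $\mathcal P_j$.

After an orthogonal change of the $\tilde e_i$, the $\tilde S$-Gram matrix of the $r_i$ is diagonal, with entries $\sigma_i\in(0,1]$. Its determinant is $\det V_j(\tilde S)/\det\Sigma_x$. Writing $1/\sigma_i=1+s_i^2$, we therefore have

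$$\sum_i\log(1+s_i^2)=D_j(S).$$

The numbers $a_i=(\tilde e_i,\tilde e_i)_{\tilde S'}$ have mean $a$, because transposition does not change the trace defining $a$.

Since $(r_i,\tilde e_i)_{\tilde S}=(r_i,r_i)_{\tilde S}=\sigma_i$, we can write $r_i/\sigma_i=\tilde e_i+s_in_i$, where $\tilde e_i$ and $n_i$ are $\tilde S$-orthonormal. The $\tilde S'$-Gram matrix of this pair has eigenvalues in $[1,\kappa]$ and first entry $a_i$. Consider

$$q_i=\frac{(1-\theta)\tilde e_i+\theta r_i/\sigma_i}{1+\theta s_i^2}=\frac{\tilde e_i+\theta s_in_i}{1+\theta s_i^2}.$$

The first expression shows that $q_i\in\tilde e_i+\mathcal P_j$. By the second expression and (13), the squared $\tilde S'$-distance from $\tilde e_i$ to $\mathcal P_j$ is at most

$$(q_i,q_i)_{\tilde S'}\le\frac{R(a_i)}{1+\theta s_i^2}.$$

By Hadamard's inequality, $\det V_j(\tilde S')/\det\Sigma_x$ is at most the product of these squared distances. Concavity of $\log R$ and convexity of $\ell$ now give

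$$\frac1{d_x}\log\frac{\det V_j(\tilde S')}{\det\Sigma_x}\le\log R(a)-\ell\!\left(\frac{D_j(S)}{d_x}\right). \tag{15}$$

Subtract (15) from (14) and use the first inequality in (13):

$$\frac{D_j(S')}{d_x}\ge\log\gamma+\ell\!\left(\frac{D_j(S)}{d_x}\right).$$

Averaging over $j=0,1$ and using convexity again gives

$$\frac{D(S')}{2d_x}\ge\log\gamma+\ell\!\left(\frac{D(S)}{2d_x}\right).$$

By (12), this proves (9) with $d_x$ in place of $d$.

*(Part 4: duality).* Put $S^\#=(S^\top)^{-1}$. By (1), $S^\#=\Phi^{-\top}\Sigma^{-1}(\Phi^{-\top})^*$, so its prediction error covariance is $\Sigma^{-1}$.

Regard $y$ as the driver in $S^\#$. The matrices corresponding to $V_1$ and $V_0$ are then $(\Sigma^{-1})_{yy}$ and $(\Sigma_{yy})^{-1}$. Their determinants are $\det V_1/\det\Sigma$ and $\det V_0/\det\Sigma$. The operation $\#$ commutes with time reversal. For every regular density, it therefore preserves $D_0$ and $D_1$ once the roles of $x$ and $y$ are exchanged.

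Block inversion gives $S^\#_{xy}(S^\#_{yy})^{-1}=-H^\top$, so $S^\#$ satisfies (U) with driver $y$. Finally,

$$S^\#\le\kappa(S')^\#\le\kappa S^\#,$$

and constant factors do not affect the scores. Parts 2 and 3 thus also yield (9) with $d_y$ in place of $d$. ∎

*Optimality.* The function $\Psi_\nu$ cannot be increased at any $\Delta>0$, even within the model class of [7] and for the simplest kind of noise.

**Theorem 2.** *Let $\nu,\Delta>0$ and $d_x,d_y\ge1$. There are stable finite-order VAR processes with lower triangular coefficients and positive diagonal residual covariance, and white noises acting on $x$ only, whose densities $S_k$ and $N_k$ satisfy $N_k\le\nu S_k$ and*

$$D_j(S_k)\to d\,\Delta,\qquad D_j(S_k+N_k)\to d\,\Psi_\nu(\Delta)\qquad(j=0,1).$$

The proof is in Appendix C. It follows that the constants in (10) and (11) are best possible. In particular, white noise of arbitrarily small level reverses the inferred direction for some VAR process.

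### F. Validity of TRGC under unmixed noise of any level

From now on $x$ and $y$ are scalar, and $c=S_{yx}$ is their cross-spectrum. We no longer assume (U).

**Theorem 3.** *For a regular bivariate density $S$, the following are equivalent.*

*(i) There is a causal filter $h$ with $|h|\le1$ and $c=h\bar c$.*

*(ii) For every unmixed noise, $D_{x\to y}(S+N)\ge0$ and $D_{y\to x}(S+N)\le0$.*

*(iii) $D(S+N)\ge0$ whenever the noise consists of two independent finite-order autoregressive processes, one on each channel.*

If $c\ne0$ a.e., condition (i) says that twice the phase of $c$ is the phase of a causal all-pass filter. Unmixed noise leaves $c$ unchanged, a fact that also underlies the identification of errors-in-variables models [14].

**Corollary 2.** *If $c$ is rational and nonzero, as it is for a VAR process with correlated components, then (ii) and (iii) hold if and only if $c(\lambda)/c(1/\lambda)$ has no pole in $|\lambda|<1$.*

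*Sketch of the proof.* Under (i), the forward process can be simulated from the reversed one by degrading $y$ causally. For the converse, strong noise turns $D$ into a quadratic form. This is the regime of small covariances, also considered in [6]. Positivity of the form yields $h$ by an operator argument of the kind that Rosenblum and Rovnyak [15] used to characterize restrictions of analytic functions.

*Proof of Theorem 3 (Part 1: (i) implies (ii)).* Let $(x^\circ,y^\circ)$ have density $\tilde S'$, whose cross-spectrum is $\bar c$. Let $\xi$ be uncorrelated with this process and have spectrum $(1-|h|^2)S'_{yy}$. Then $(x^\circ,hy^\circ+\xi)$ has density $S'$.

Because $h$ is causal, the predictors defining $V_j(S')$ lie in the closed span of $\xi$ and the predictors defining $V_j(\tilde S')$. The process $\xi$ does not help to predict $x_0^\circ$. Hence $V_j(S')\ge V_j(\tilde S')$, which is (ii). Clearly (ii) implies (iii).

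*(Part 2: the limit of strong noise).* Let $\alpha,\beta$ be stable polynomials, put $u=\alpha\bar\beta$, and take

$$N_t=t\operatorname{diag}(|\beta|^{-2},|\alpha|^{-2}).$$

Filter the first channel by $\beta/\sqrt t$ and the second by $\alpha/\sqrt t$. Do this separately for the observed process and for its reversal. By (P2), the ratios in (5) are unchanged.

Both densities become $I+O(1/t)$, with identical diagonal entries. Their cross-spectra are $cu/t$ and $\bar cu/t$. The Gram operator of the predictors is $I+O(1/t)$, and their covariance vector with $x_0$ has norm $O(1/t)$. The forward error is therefore

$$1+C_1t^{-1}-C_2t^{-2}-t^{-2}\sum_{k\le-j}[cu]_k^2+O(t^{-3}),$$

where $C_1$ and $C_2$ depend only on $|\beta|^2S_{xx}$. The backward error has the same expansion with $\bar cu$ in place of $cu$. As $cu$ and $\bar cu$ have equal $L^2$ norms,

$$\lim_{t\to\infty}t^2D(S+N_t)=\|cu\|_*^2-\|\bar cu\|_*^2,\qquad \|w\|_*^2:=[w]_0^2+2\sum_{k\ge1}[w]_k^2. \tag{16}$$

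*(Part 3: (iii) implies (i)).* If $c=0$, take $h=0$. Otherwise, (iii), (16) and the density statement in Lemma 3 (Appendix B) give

$$\|\bar cu\|_*\le\|cu\|_*\qquad\text{for all }u\in L^2.$$

Let $P$ be the projection onto the Hardy space $H^2$ of functions with only nonnegative lags. On $H^2$ we have $\|w\|\le\|w\|_*\le\sqrt2\|w\|$.

The functions $P(cu)$ are dense in $H^2$. Indeed, an $H^2$ function orthogonal to all of them vanishes wherever $c\ne0$, and an $H^2$ function vanishing on a set of positive measure is zero [16]. Hence

$$\Gamma:P(cu)\mapsto P(\bar cu)$$

is well defined and extends to a $\|\cdot\|_*$-contraction of $H^2$.

Replacing $u$ by $\lambda^{-1}u$ shows that $\Gamma$ commutes with the backward shift $w\mapsto P(\lambda^{-1}w)$. Its ordinary adjoint thus commutes with multiplication by $\lambda$. Every such bounded operator is multiplication by a causal filter $h$, and has norm $\|h\|_\infty$ [17]. Since

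$$\|h\|_\infty^n=\|\Gamma^n\|\le\sqrt2\qquad\text{for all }n,$$

we have $|h|\le1$. Finally, $P(\bar cu)=P(\bar hP(cu))=P(\bar hcu)$ for all $u$. Taking $u=\lambda^n$ for all $n$ gives $\bar c=\bar hc$, which is (i). ∎

## III. Examples

We apply the theory to some standard models. Call a process *noise-proof* if it satisfies the conditions of Theorem 3. Since $S_{xx}$ is real, the function to be tested is $h=H(\lambda)/H(1/\lambda)$.

### A. Coupling at a single lag

Suppose that $H=b\lambda^k/A(\lambda)$ with $b\ne0$, where the stable polynomial $A$ of degree $q$ describes the receiver's own dynamics. Then

$$h=\lambda^{2k}A(1/\lambda)/A(\lambda).$$

The process is noise-proof if and only if $q\le2k$, whatever the spectrum of the driver. This includes pure delays and every VAR(1) process satisfying (U).

For a VAR(1) process with (U), coefficients $a_{ik}$, $a_{21}\ne0$, and *white* unmixed noise, the score is strictly positive. To see this, note that $h$ is strictly causal. Part 1 of the proof of Theorem 3 then gives $V_j(\tilde S')\le V_{j-1}(S')$, so that

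$$D(S')\ge\log\frac{V_1(S')}{V_{-1}(S')}.$$

Let $e$ be the error of predicting $x'_0$ from the observed past. Then

$$\langle e\,(y'_1-a_{22}y'_0)\rangle=a_{21}\langle e\,x_0\rangle\ne0,$$

because $\langle e\,x_0\rangle$ is the error variance of predicting the latent $x_0$ from the observed past. Hence $V_{-1}(S')<V_1(S')$. This explains the success of Diff-TRGC in the long-memory simulation of [7, Sec. III-D], at every nonzero signal-to-noise ratio.

### B. Failure at order two

A VAR(2) process with (U) has $H=(b_1\lambda+b_2\lambda^2)/A(\lambda)$ with $\deg A\le2$. The only possible pole of $h$ in the disc is $-b_2/b_1$. The process fails to be noise-proof exactly when $0<|b_2|<|b_1|$ and $b_1+b_2\lambda$ does not divide $A$.

White noise can suffice for failure. With independent innovations of unit variance, let

$$x_t=ax_{t-1}+\epsilon^x_t,\qquad y_t=x_{t-1}-ax_{t-2}+\epsilon^y_t.$$

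Then $c=\lambda/(1-a\lambda^{-1})$. Add independent white noise of variance $\sigma^2$ to each channel. By (16) with $u=1$,

$$\lim_{\sigma\to\infty}\sigma^4D(S')=2\sum_{k\ge1}\left([c]_k^2-[c]_{-k}^2\right)=2\left(1-\frac{a^4}{1-a^2}\right).$$

This is negative for $a=0.9$, so Diff-TRGC reports $y\to x$ for all large $\sigma$.

### C. Bidirectional flow

Consider a stable VAR(1) process with diagonal $\Sigma$ and $a_{12}a_{21}\ge0$. Put

$$u=a_{21}\Sigma_{xx},\qquad v=a_{12}\Sigma_{yy},\qquad w=ua_{22}+va_{11}.$$

The cross-spectrum is a positive function times $u\lambda-w+v\lambda^{-1}$, so

$$h=\frac{u\lambda^2-w\lambda+v}{v\lambda^2-w\lambda+u}.$$

The coefficient matrix has real eigenvalues that enclose $a_{11}$ and $a_{22}$. Hence $|a_{11}|,|a_{22}|<1$. If $|u|>|v|$, it follows that $|w|<|u+v|$. These two inequalities make the denominator stable, and the process is noise-proof.

The condition $|u|>|v|$ says that $|a_{21}|>|a_{12}|$ after both residual variances are scaled to one. For these systems, Diff-TRGC never favors the weaker coupling under unmixed noise.

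### D. Mixed noise

Theorem 3 has no counterpart for mixed noise. Suppose that $c$ is not real and has absolutely summable coefficients, and put

$$n=-[c]_0-\sum_{k\ge1}[c]_k(\lambda^k+\lambda^{-k}).$$

For large $t$, add four independent noise sources. Two have spectra $(t\pm n)/2$ and mixing vectors $(1,\pm1)$. The other two act on the individual channels and have spectra $t-S_{xx}$ and $t-S_{yy}$. The observed density has diagonal entries $2t$, and

$$S'_{xy}=\sum_{k\ge1}([c]_{-k}-[c]_k)\lambda^k\ne0.$$

It therefore satisfies (U) with driver $y$, and $D(S')<0$ by Theorem 1(a). The observations have exactly the covariances of a noise-free system with flow $y\to x$. No method based on second-order statistics can be valid under unrestricted mixed noise.

## IV. Discussion

Theorems 1 and 2 determine the worst case of Diff-TRGC for unidirectional flow under noise of a given level. They also provide a rule that uses only the observed score. Suppose that the latent flow is unidirectional, with unknown direction, and that the noise level is at most $\nu$. Then the sign of $D(S')$ is correct whenever $|D(S')|>2d\log(1+\rho)$, and no smaller cutoff works.

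Regularity cannot simply be dropped from the strict inequality in Theorem 1(a). Let $x=(1+\lambda)^2\epsilon^x$ and $y_t=\epsilon^x_{t-1}+\epsilon^y_t$, with independent unit white noises. This process satisfies (U) and has $F_{x\to y}=\log2$. Yet its cross-spectrum $\lambda+2+\lambda^{-1}$ is real, so $D=0$.

### A. Correlated residuals

Theorem 1(b) uses only the inequalities between $S$ and $S'$. It therefore also covers residual correlation, feedback and mixing, provided that the observed density stays within these bounds of a density satisfying (U).

Theorem 3 gives exact conditions. For a lower triangular VAR(1) process with arbitrary $\Sigma$, put $r=\Sigma_{xy}/\Sigma_{xx}$ and $b=a_{21}-ra_{11}$. These are the instantaneous and lagged effects of $x$ on $y$ in the structural form of the model. We have

$$H=\frac{r+b\lambda}{1-a_{22}\lambda},\qquad h=\frac{(r+b\lambda)(\lambda-a_{22})}{(b+r\lambda)(1-a_{22}\lambda)}.$$

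If $b=-ra_{22}$, then $H$ is constant and $D=0$ under all unmixed noise. The example in [7, Sec. IV-A] is of this type. In every other case, the process is noise-proof if and only if $|b|\ge|r|$, that is, if the lagged effect is at least as large as the instantaneous one.

### B. Future work

The construction for Theorem 2 places no limit on the VAR order, and Section III-A shows that better bounds can hold at a fixed order. We have not determined them in general. We have also not treated scores conditioned on a third group of variables, or the analogue of Theorem 3 for groups. Finite-sample error rates would require combining (9) with the sampling distribution of the estimator.

## Appendix: Remaining proofs

### A. Proof of Lemma 1

*Formula (12).* Put $\mu=1-\theta+\rho\in(\rho,1+\rho)$ and $w=\sqrt{1+(1+\rho)s^2}$. Then

$$\gamma e^{\ell(\Delta)}=\gamma(1+\theta s^2)=w^2+\rho s^2-s^2\mu-\rho w^2/\mu.$$

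This is concave in $\mu>0$. For $s>0$ its maximum is $(w-s\sqrt\rho)^2$, attained at $\mu=w\sqrt\rho/s>\rho$. That point is at most $1+\rho$ exactly when $s^2\ge\rho/(1+\rho)$. Otherwise, including when $s=0$, the supremum over the interval is the value $1/(1+\rho)$ at its right end.

*Inequalities (13).* Put $b=\kappa+1-a>0$ and $R=R(a)$. Since $1-\theta(1-\gamma)=(1+\rho)\gamma$, we have $R=\kappa+1-(1+\rho)\gamma b$. Maximizing over $b$ gives

$$bR\le\frac{(\kappa+1)^2}{4(1+\rho)\gamma}=\frac\kappa\gamma.$$

The second inequality in (13) reads

$$(R-a)-2\theta ms+\theta(R-\theta c)s^2\ge0.$$

It is affine in the matrix, so it suffices to treat matrices with eigenvalues in $\{1,\kappa\}$. Note that $R-a>0$. For the two scalar matrices, $m=0$ and $c=a$, and the claim is clear.

If the eigenvalues are $1$ and $\kappa$, then $c=b$ and $m^2=ab-\kappa$. In this case

$$(R-a)(R-\theta b)-\theta m^2=R(R-a-\theta b)+\theta\kappa=\theta(\kappa-\gamma bR)\ge0,$$

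so the quadratic in $s$ has nonpositive discriminant. ∎

### B. Two approximation lemmas

**Lemma 2.** *If $S_n\to S$ a.e., and $S_n$ and $S_n^{-1}$ are uniformly bounded, then $V_j(S_n)\to V_j(S)$.*

*Proof.* Let $Q_n$ be the Gram operator of the predictors and $b_n$ their covariance with $x_0$. Then

$$V_j(S_n)=\int(S_n)_{xx}-b_n^\top Q_n^{-1}b_n.$$

The operator $Q_n$ is a compression of multiplication by $S_n$. Dominated convergence gives $b_n\to b$ in $\ell^2$ and $Q_n\to Q$ strongly. The inverses are uniformly bounded, so $Q_n^{-1}-Q^{-1}=Q_n^{-1}(Q-Q_n)Q^{-1}$ tends to zero strongly. ∎

**Lemma 3.** *The products $\alpha\bar\beta$ of stable polynomials are dense in $L^2$. If $|u|=1$, there are stable polynomials $\psi_n$ with $\bar\psi_n/\psi_n\to u$ a.e.*

*Proof.* Functions $u$ with $u$ and $1/u$ bounded are dense in $L^2$. Write such a function as $e^\varphi$, choosing a bounded logarithm on the upper half circle and extending it by conjugation. The Fejér means of $\varphi$ converge boundedly a.e. They have the form $p_n+\bar q_n$ with real polynomials $p_n,q_n$. If $|u|=1$, they are purely imaginary, and we can take $p_n=-q_n$.

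Now approximate $e^{p_n}$ and $e^{q_n}$ uniformly on the closed disc by Taylor polynomials. These are stable when their degree is large. ∎

### C. Proof of Theorem 2

Scores add over independent systems and are unaffected by extra independent white channels. It thus suffices to treat $d_x=d_y=1$ and take $d$ copies.

Fix $s=\sqrt{e^\Delta-1}$. For a filter $G$, put $n_G=\nu/(1+|G|^2)$ and, using (6), define

$$T(G)=T[1,G,1],\qquad T'(G)=T(G)+\operatorname{diag}(n_G,0).$$

Since $(T(G)^{-1})_{11}=1+|G|^2$, the added noise has level at most $\nu$. Comparing entries shows that

$$T'(G)=T\left[1+n_G,\ \frac{G}{1+n_G},\ \frac{\kappa}{1+n_G}\right].$$

If $G-\sigma\lambda^{-1}$ is strictly causal, then by (P2) this density has the same $V_j$ as

$$T\left[1+n_G,\ \sigma\lambda^{-1}-\frac{n_GG}{1+n_G},\ \frac{\kappa}{1+n_G}\right]. \tag{17}$$

Because $n_G\le\nu$ and $n_G|G|\le\nu/2$, the density (17) and its inverse are bounded in terms of $\nu$ and $\sigma$ alone.

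*Step 1: A forward and a backward filter.* Fix $r>0$ and $\tau\in(0,1]$. Let $B=(\tau+\lambda^2)/(1+\tau\lambda^2)$. This filter is causal, $|B|=1$, and $B=\tau+O(\lambda^2)$ at the origin.

For small $\delta>0$, Runge's theorem [16] provides a polynomial

$$A_\delta=\frac{s}{\delta\tau}\lambda+O(\lambda^3),\qquad |A_\delta+r\lambda^{-1}|\le\delta\quad\text{for }|\omega|\le\pi-\delta.$$

Indeed, this arc has connected complement, so $-\lambda^{-3}(r\lambda^{-1}+s\lambda/(\delta\tau))$ is a uniform limit of polynomials on it. Symmetrization makes their coefficients real. Define

$$G_\delta=(1-\delta\lambda^2)A_\delta,\qquad \tilde G_\delta=(\delta\lambda^{-2}-1)BA_\delta.$$

Then $|G_\delta|=|\tilde G_\delta|$, and both $G_\delta$ and $\tilde G_\delta-s\lambda^{-1}$ are strictly causal. As $\delta\to0$, we have $G_\delta\to-r\lambda^{-1}$ and $\tilde G_\delta\to r\lambda^{-1}B$ a.e.

By (7),

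$$\frac{V_j(T(G_\delta))}{V_j(T(\tilde G_\delta))}=1+s^2=e^\Delta. \tag{18}$$

Put $a=1+\nu/(1+r^2)$ and $m=\nu r/(1+r^2)$. The two densities (17) converge a.e. to

$$T[a,(m/a)\lambda^{-1},\kappa/a]\qquad\text{and}\qquad T[a,(s-mB/a)\lambda^{-1},\kappa/a].$$

Lemma 2 and (7) now give

$$\frac{V_j(T'(G_\delta))}{V_j(T'(\tilde G_\delta))}\longrightarrow J:=\frac{\kappa+(as-\tau m)^2}{\kappa+m^2}. \tag{19}$$

*Step 2: Choice of $r$ and $\tau$.* If $s^2\le\rho/(1+\rho)$, take $r=1$. Then $(m/a)^2=\rho/(1+\rho)$, so we may take $\tau=as/m$. This gives $J=1/(1+\rho)$.

Otherwise take $\tau=1$. Using $\kappa+m^2=a(1+\kappa r^2)/(1+r^2)$, we find

$$J=\frac{1+\kappa s^2-2\nu sr+(\kappa+s^2)r^2}{1+\kappa r^2}.$$

This is the Rayleigh quotient, at the vector $(1,r\sqrt\kappa)$, of

$$\begin{bmatrix}1+\kappa s^2&-\nu s/\sqrt\kappa\\-\nu s/\sqrt\kappa&1+s^2/\kappa\end{bmatrix}.$$

The matrix has trace $2+2(1+2\rho)s^2$ and determinant $(1+s^2)^2$. Its smaller eigenvalue is therefore $(\sqrt{1+(1+\rho)s^2}-s\sqrt\rho)^2$. The off-diagonal entry is negative, so this value is attained at some $r>0$.

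In both cases we obtain $J=e^{\Psi_\nu(\Delta)}$.

*Step 3: Realization by a VAR process.* Fix $\delta$ and write $G=G_\delta$. For a stable polynomial $\psi$, consider

$$\psi x=\epsilon^x,\qquad y=G\psi x+\epsilon^y,$$

with independent unit white innovations. As $G$ is a polynomial with $G(0)=0$, this is a stable finite-order VAR process with lower triangular coefficients and diagonal $\Sigma$. Add noise with spectrum $n_G/|\psi|^2$ to $x$. Its level is at most $\nu$.

Filtering the first channel by $\psi$ turns the clean and noisy densities into $T(G)$ and $T'(G)$. Applying the same filter to the reversed processes gives $T(\bar G\bar\psi/\psi)$ and $T'(\bar G\bar\psi/\psi)$.

By Lemma 3, we can choose a sequence of $\psi$ such that $\bar G\bar\psi/\psi\to\tilde G_\delta$ a.e. All these functions have modulus $|G|$, so Lemma 2 applies. For suitable $\psi$, the clean and noisy scores $D_j$ are thus within $\delta$ of the logarithms of the left sides of (18) and (19).

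*Step 4: Making the noise white.* The noise spectrum is $\nu/w$, where $w=|\psi|^2(1+|G|^2)$. By the Fejér–Riesz factorization, $w=|\phi|^2$ for a stable polynomial $\phi$. A rescaled Taylor polynomial of $1/\phi$ gives a stable polynomial $\chi$ with

$$1-\delta\le|\chi|^2w\le1.$$

Filter both channels of the signal and the noise by $1/\chi$. This divides all forward and reversed densities by $|\chi|^2$, so by (P2) the scores are unchanged. The noise level is also unchanged, and the signal remains a VAR process of the required form.

The noise spectrum now lies in $[\nu,\nu/(1-\delta)]$. Replace it by the constant $\nu$. This does not increase the noise level, and the new observed density lies between $1-\delta$ times the old one and the old one. By (P1), each noisy score $D_j$ changes by at most $|\log(1-\delta)|$. Letting $\delta\to0$ completes the proof. ∎
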